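\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corol}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\ben}{\begin{enumerate}}
\newcommand{\een}{\end{enumerate}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\NA}{\mathbf{NA}}
\newcommand{\TGr}{\mathbf{TGr}}
\newcommand{\SIN}{\mathbf{SIN}}
\newcommand{\UNA}{\mathbf{UNA}}
\newcommand{\bb}{\mathfrak b}
\newcommand{\dd}{\mathfrak d}
\newcommand{\cc}{\mathfrak c}

\begin{document}

\title{Surjectively universal groups of uncountable weight}
\author{Claude}
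\date{Autonomous unpublished manuscript}

\begin{abstract}
We study surjectively universal groups among the complete topological groups of character $\le\la$ and weight $\le\ka$. Megrelishvili and Shlossberg constructed such groups in the non-archimedean case under two restrictions: the groups are metrizable and balanced. We examine what happens without these restrictions.

If $2^{<\ka}=\ka$ (so, for every $\ka$ under GCH), a surjectively universal group exists if and only if $\cf\ka=\om$ or $\cf\ka>\la$. The criterion is the same for arbitrary, abelian and non-archimedean groups, and for non-archimedean uniform spaces. A question of Megrelishvili and Shlossberg on such spaces gets, in ZFC, a negative answer whenever $\ka^\om=\ka$ and a positive answer for $\ka=\beth_\om$.

For complete metrizable groups, non-archimedean or not, existence is equivalent to a combinatorial property of $\om^\om$. This property holds for every $\ka\ge 2^{\om}$ and is independent of ZFC for $\ka=\om_1$.
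\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and preliminaries}

\subsection{Non-archimedean groups and co-universality}
A topological group is \emph{non-archimedean} when its open subgroups form a local base at the identity. A uniform space is \emph{non-archimedean} when its uniformity has a base of equivalence relations. Throughout, $\Omega$ is one of the seven classes
$$\TGr,\quad \SIN,\quad \mathbf{AbGr},\quad \NA,\quad \mathbf{NA_b},\quad \mathbf{AbNA},\quad \mathbf{BoolNA}.$$
The first three consist of all, of balanced and of abelian topological groups. The last four consist of all, of balanced, of abelian and of Boolean non-archimedean groups.

Let $\om\le\la\le\ka$ be cardinals. Denote by $\Omega(\la,\ka)$ the class of complete groups in $\Omega$ of character $\le\la$ and weight $\le\ka$. Denote by $\UNA(\la,\ka)$ the class of nonempty complete non-archimedean uniform spaces of topological weight $\le\ka$ whose uniformity has a base of size $\le\la$. Thus $\la=\om$ is the metrizable case, and $\la=\ka$ restricts only the weight.

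A member $G$ of a class of groups is \emph{surjectively universal}, or \emph{co-universal}, if each member is a topological quotient group of $G$. A member $X$ of a class of uniform spaces is \emph{co-universal} if each member is the image of $X$ under a uniformly continuous quotient map.

\begin{remark}\label{r:known}
The following classes are known to have co-universal members.
\ben
\item (Shakhmatov--Pelant--Watson \cite{SPW}) $\mathbf{AbGr}(\om,\ka)$ and $\SIN(\om,\ka)$, for every $\ka$.
\item (Ding \cite{Ding}; shorter proofs are due to Pestov--Uspenskij \cite{PU}) $\TGr(\om,\om)$, the class of Polish groups.
\item (Gao \cite{Gao}) $\NA(\om,\om)$. For its balanced and abelian subclasses see also Gao--Xuan \cite{GX}.
\item (Megrelishvili--Shlossberg \cite[Theorem 6.4]{MS}) $\mathbf{NA_b}(\om,\ka)$, $\mathbf{AbNA}(\om,\ka)$ and $\mathbf{BoolNA}(\om,\ka)$, for every $\ka$.
\een
\end{remark}

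Item (4) is an application of the metrizability theorem for free non-archimedean groups \cite[Theorem 4.16]{MS}. All groups in this list are metrizable, and those of uncountable weight are balanced. Our aim is to go beyond both restrictions.

\subsection{Groups which are not metrizable}
Question 6.5 of \cite{MS} asks whether $\UNA(\ka,\ka)$ has a co-universal member for $\ka>\om$. It was posed as a way to remove metrizability from (4). Our main result, Theorem \ref{t:main}, treats $\UNA(\la,\ka)$ and all seven classes $\Omega(\la,\ka)$ at once. If $2^{<\ka}=\ka$, then for each of them
$$\text{a co-universal member exists}\iff \cf\ka=\om\ \text{ or }\ \cf\ka>\la .$$
Under GCH this decides every pair $(\la,\ka)$. Without additional axioms, the answer to Question 6.5 is positive for strong limit cardinals of countable cofinality, and negative whenever $\ka^\om=\ka$, for instance for $\ka=\cc$. Some cardinals remain undecided when GCH fails; see Question \ref{q:open}.

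\subsection{Groups which are not balanced}
For $\la=\om$ we need no assumption on cardinal arithmetic. Theorem \ref{t:metr} shows that each of $\NA(\om,\ka)$ and $\TGr(\om,\ka)$ has a co-universal member exactly when the following statement holds.
\begin{quote}
$C(\ka)$: There is $F\subseteq\om^\om$ with $|F|\le\ka$ such that for every $E\subseteq\om^\om$ with $|E|\le\ka$ some strictly increasing $c\in\om^\om$ satisfies
$$\forall h\in E\ \ \exists f\in F\ \ \forall n\qquad h(c(n))\le c(f(n)).$$
\end{quote}
This holds if $\ka<\bb$ or $\ka\ge\dd$. In particular, the theorems of Ding and Gao extend to every weight $\ka\ge\cc$. In contrast, $C(\om_1)$ is independent of ZFC, even when the values $\bb=\om_1$ and $\dd=\om_2$ are prescribed (Theorem \ref{t:C}). So the hypothesis $2^{<\ka}=\ka$ in the criterion above cannot be omitted, and $C(\ka)$ cannot be replaced by the simpler condition ``$\ka<\bb$ or $\ka\ge\dd$''.

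\subsection{Related constructions}
We find the co-universal group inside the product of all groups of the class, by closing a small set under piecewise definitions. This idea comes from Uspenskij's construction for countable groups \cite[Section 4]{PU}. Our piecewise operation is modelled on the classical retraction of an ultra-metric space onto a closed subset (cf.\ \cite{Ellis}). Our moduli are the \emph{scales} of \cite[Section 3]{PU}, where a local base is also thinned out to control them; see also \cite{Ding}.

The closest negative result we know is due to L\"ucke and Schlicht \cite[Theorem 1.5]{LS}. For uncountable $\ka=\ka^{<\ka}$ they find a nonempty closed subset of the generalized Baire space $\ka^\ka$ which is not a continuous image of $\ka^\ka$. In Theorem \ref{t:diag} the domain is an arbitrary space of weight $\le\ka$.

\subsection{Preliminaries and notations}
Groups and uniform spaces are Hausdorff, and groups carry the two-sided uniformity. We write $\cc=2^\om$, and $f\le^*g$ if $f(n)\le g(n)$ for all but finitely many $n$. The least sizes of an unbounded and of a cofinal subset of $(\om^\om,\le^*)$ are $\bb$ and $\dd$; see \cite{Blass}. We count $\om$ among the strong limit cardinals. A set $D\subseteq Y$ is \emph{sequentially dense} if every point of $Y$ is the limit of a sequence from $D$. Powers of entourages refer to composition.

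\section{Some facts about uniform products}

\subsection{Indexed bases}
An \emph{index set} is a directed set $S$ together with a map $s\mapsto s'$ of $S$ into itself.

\begin{defi}
\ben
\item An \emph{$S$-base} of a uniform space is a base $(\eps_s)_{s\in S}$ of open symmetric entourages such that $\eps_{s'}^2\subseteq\eps_s$, and $\eps_t\subseteq\eps_s$ for $t\ge s$.
\item An \emph{$S$-base} of a group is a local base $(V_s)_{s\in S}$ at $e$ of open symmetric sets such that $V_{s'}^2\subseteq V_s$, and $V_t\subseteq V_s$ for $t\ge s$.
\item Given (2), a map $m:S\to S$ is a \emph{modulus} of an element $g$ if
$$gV_{m(s)}g^{-1}\cup g^{-1}V_{m(s)}g\subseteq V_s\quad\text{for all } s\in S.$$
\een
\end{defi}

Every element has a modulus. An $S$-base of a group induces the $S$-base $\eps_s=\{(x,y): x^{-1}y,\ xy^{-1}\in V_s\}$ of its uniformity.

For an infinite set $I$ let $S(I)=[I]^{<\om}\times\om$, ordered coordinatewise, with $(a,n)'=(a,n+1)$. In a group of character $\le|I|$ choose open symmetric neighborhoods $W_{i,n}$ of $e$ such that $\{W_{i,0}\}_{i\in I}$ is a local base and $W_{i,n+1}^2\subseteq W_{i,n}$. Then
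\begin{equation}\label{e:base}
V_{(a,n)}=\bigcap_{i\in a}W_{i,n}
\end{equation}
is an $S(I)$-base. The same construction works for uniform spaces.

We always choose bases adapted to the class under discussion. They consist of equivalence relations for $\UNA$, of subgroups if $\Omega\subseteq\NA$, and of conjugation invariant sets if $\Omega\subseteq\SIN$.

\subsection{The uniform product}
Let $Y_j$ $(j\in J)$ be complete uniform spaces with $S$-bases $(\eps^j_s)$. Their \emph{uniform product} is the set $P=\prod_jY_j$ with the base of entourages
$$E_s=\{(x,y): (x_j,y_j)\in\eps^j_s\text{ for all }j\in J\},\qquad s\in S.$$
The projections $\pi_j:P\to Y_j$ are uniformly continuous. If the $Y_j$ are groups with $S$-bases $(V^j_s)$, put $U_s=\prod_jV^j_s$. In this case let $P^*$ be the set of those $g\in P$ whose coordinates have a common modulus.

\begin{lemma}\label{l:prod}
\ben
\item $P$ is complete.
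\item $P^*$ is closed in $P$. It is a topological group with local base $(U_s\cap P^*)_{s\in S}$, and its uniformity is the one induced by $P$.
\item If $x^0,\dots,x^n\in P^*$ and $w_j\in\{x^0_j,\dots,x^n_j\}$ for all $j$, then $w\in P^*$.
\een
\end{lemma}

\begin{proof}
(1) A Cauchy filter converges coordinatewise to some $x$. If $B$ is an $E_{s'}$-small member of the filter, then $B\subseteq E_s(x)$. So the filter converges to $x$ in $P$.

(2) An element $g$ lies in $P^*$ if and only if for each $s$ there is $t$ with $gU_tg^{-1}\cup g^{-1}U_tg\subseteq U_s$. This condition is preserved by products and inverses. Together with $U_{s'}^2\subseteq U_s=U_s^{-1}$ it shows that the sets $U_s\cap P^*$ define a group topology. The two-sided entourage given by $U_s$ is $E_s$.

Let $g$ be in the closure of $P^*$, let $s\in S$ and $r=s''$. Choose $b\in P^*$ with $(g,b)\in E_r$, and $t$ with $bU_tb^{-1}\cup b^{-1}U_tb\subseteq U_r$. Then
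$$gU_tg^{-1}=(gb^{-1})(bU_tb^{-1})(bg^{-1})\subseteq U_r^3\subseteq U_s,$$
and likewise $g^{-1}U_tg\subseteq U_s$. Hence $g\in P^*$.

(3) A pointwise upper bound of finitely many moduli serves for all of them.
\end{proof}

\subsection{Sequentially dense subsets}
Call the pair $(\la,\ka)$ \emph{tame} if $\la=\om$, or $\ka^\la=\ka$, or $\ka$ is a strong limit cardinal of cofinality $\om$.

\begin{lemma}\label{l:tame}
Let $(\la,\ka)$ be tame.
\ben
\item Every set $S$ with $|S|\le\la$ is the union of an increasing sequence of sets $S_n$ with $2^{|S_n|}\le\ka$.
\item Let $Y$ be a uniform space of topological weight $\le\ka$ with a uniform base of size $\le\la$. Then $Y$ has a sequentially dense subset of size $\le\ka$.
\een
\end{lemma}

\begin{proof}
If $\la=\om$, take the $S_n$ finite. In this case every dense set is sequentially dense.

If $\ka^\la=\ka$, take $S_n=S$. Each point of $Y$ is the limit of a net indexed by the uniform base with values in a fixed dense set. So $|Y|\le\ka^\la=\ka$.

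Let $\ka>\om$ be a strong limit of cofinality $\om$. For (1) take $|S_n|<\ka$. For (2) fix an $S$-base of $Y$ with $|S|\le\la$, and a dense set $D=\bigcup_nD_n$, where the $D_n$ increase and $|D_n|<\ka$. There are at most $\ka$ functions $p$ such that $p\subseteq S_n\times D_n$ for some $n$. For each of them choose, if possible, a point
$$d_p\in\bigcap_{s\in\dom p}\eps_{s'}(p(s)).$$
Given $y\in Y$, choose $q:S\to D$ with $(q(s),y)\in\eps_{s'}$ for all $s$, and put $p_n=q\cap(S_n\times D_n)$. The point $d_{p_n}$ is defined, because $y$ lies in the corresponding intersection. Each $s$ belongs to $\dom p_n$ for all large $n$, and then $(d_{p_n},y)\in\eps_s$. So $d_{p_n}\to y$.
\end{proof}

\section{Co-universal spaces and groups}

In this section $(\la,\ka)$ is tame and $S$ is an index set with $|S|\le\la$. Fix sets $S_n$ as in Lemma \ref{l:tame}. Let $\mathcal A$ be the family of all sets contained in some $S_n$, so $|\mathcal A|\le\ka$. Let $P$ be the uniform product of complete spaces $Y_j$ with $S$-bases.

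\subsection{Lifting convergent sequences}
The next operation turns a sequence which converges in one coordinate into a sequence which converges in $P$. In each coordinate we follow the given sequence for as long as it appears to converge at a prescribed rate, and then stop.

\begin{defi}
Let $z,x^0,\dots,x^n\in P$, let $r\in S$, and let $A_0\subseteq\dots\subseteq A_n$ belong to $\mathcal A$. A number $k\le n$ is \emph{$j$-admissible} if
\ben
\item $x^i_j\in\eps^j_r(z_j)$ for all $i\le k$, and
\item there is $y\in Y_j$ with $(x^i_j,y)\in\eps^j_s$ for all $i\le k$ and $s\in A_i$.
\een
The \emph{splice} of these data is the following point $w\in P$. Put $w_j=x^k_j$ for the largest $j$-admissible $k$, and $w_j=z_j$ if there is none. A set $Z\subseteq P$ is \emph{splice-closed} if it contains all splices with $z,x^0,\dots,x^n\in Z$.
\end{defi}

The $j$-admissible numbers form an initial segment, and the admissibility of $k$ does not depend on the terms with indices above $k$. Always $(z,w)\in E_r$. A set of size $\le\ka$ has at most $\ka$ splices.

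\begin{lemma}\label{l:lift}
Let $Z\subseteq P$ be splice-closed and let $\pi_j(Z)$ be sequentially dense in $Y_j$. Then $\pi_j:\overline Z\to Y_j$ is open and onto.
\end{lemma}

\begin{proof}
We first show that for $z\in Z$ and $r\in S$
\begin{equation}\label{e:lift}
\eps^j_r(z_j)\subseteq\pi_j\big(\overline Z\cap E_r^2(z)\big).
\end{equation}
Let $y\in\eps^j_r(z_j)$. This set is open, so there are $x^n\in Z$ with $x^n_j\in\eps^j_r(z_j)$ and $x^n_j\to y$. The sets
$$A_n=\{s\in S_n:(x^m_j,y)\in\eps^j_s\text{ for all }m\ge n\}\in\mathcal A$$
increase to $S$. Let $w^n\in Z$ be the splice of $z$, $r$ and $(x^i,A_i)_{i\le n}$. All numbers are $j$-admissible, so $w^n_j=x^n_j$.

Fix $s\in S$ and $k$ with $s\in A_k$. Let $m,n\ge k$ and $l\in J$. If $k$ is not $l$-admissible, then $w^m_l=w^n_l$. Otherwise $w^n_l=x^i_l$ for some $l$-admissible $i\ge k$. The point which witnesses (2) for $i$ is $\eps^l_s$-close to both $x^i_l$ and $x^k_l$. Hence $(w^n_l,x^k_l)\in(\eps^l_s)^2$, and the same holds for $m$. Therefore $(w^m,w^n)\in E_s^4$.

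Since $E_{s''}^4\subseteq E_s$, the sequence $(w^n)$ is Cauchy. Its limit $w\in\overline Z$ satisfies $w_j=y$ and $(z,w)\in E_r^2$. This proves \eqref{e:lift}.

For fixed $r$ the sets $\eps^j_r(z_j)$, $z\in Z$, cover $Y_j$. So $\pi_j(\overline Z)=Y_j$. Now let $x\in\overline Z$, $s\in S$ and $r=s''$. Choose $z\in Z$ with $(x,z)\in E_r$. By \eqref{e:lift} the open neighborhood $\eps^j_r(z_j)$ of $x_j$ is contained in $\pi_j(\overline Z\cap E_s(x))$. So the map is open.
\end{proof}

\begin{thm}\label{t:space}
If $(\la,\ka)$ is tame, some $X\in\UNA(\la,\ka)$ admits a uniformly continuous open map onto every member of $\UNA(\la,\ka)$.
\end{thm}

\begin{proof}
Members of the class have cardinality $\le2^\ka$, so a set $\{Y_j\}_{j\in J}$ represents all of them up to isomorphism. Give each $Y_j$ an $S(\la)$-base of equivalence relations. By Lemma \ref{l:tame} there are points $z^\alpha\in P$ $(\alpha<\ka)$ such that $\{z^\alpha_j\}_{\alpha<\ka}$ is sequentially dense in $Y_j$ for every $j$. Closing off in $\om$ steps, include these points in a splice-closed set $Z$ with $|Z|\le\ka$.

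The space $X=\overline Z$ is complete and has density $\le\ka$. The relations $E_s$ give it a uniform base of at most $\la$ equivalence relations. So $X\in\UNA(\la,\ka)$, and Lemma \ref{l:lift} applies.
\end{proof}

\subsection{Controlling conjugation}

\begin{lemma}\label{l:moduli}
Let $M$ be a set of at most $\ka$ maps $S\to S$. Suppose that every $H\in\Omega(\la,\ka)$ has an $S$-base and a sequentially dense subset $D$, with $|D|\le\ka$, such that each element of $D$ has a modulus in $M$. Then $\Omega(\la,\ka)$ has a co-universal member.
\end{lemma}

\begin{proof}
Enlarging the values, we may assume $m(s)\ge s$ for all $m\in M$ and $s\in S$. Then every $m\in M$ is a modulus of $e$. Let $\{H_j\}_{j\in J}$ represent the class, with bases and sets $D_j$ as in the hypothesis. For $m\in M$ enumerate the elements of $D_j\cup\{e\}$ having modulus $m$ as $\{z^{m,\alpha}_j\}_{\alpha<\ka}$, allowing repetitions. Then $z^{m,\alpha}\in P^*$.

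By Lemma \ref{l:prod}.3 the group $P^*$ is splice-closed. So all the points $z^{m,\alpha}$ lie in a splice-closed subgroup $Z\le P^*$ with $|Z|\le\ka$. By Lemma \ref{l:prod}, $G=\overline Z$ is a complete group. It has character $\le\la$ and density $\le\ka$, hence weight $\le\ka$.

The sets $U_s\cap G$ are subgroups, or invariant, whenever all $V^j_s$ are. Also, $G$ is abelian, or Boolean, whenever all $H_j$ are. Thus $G\in\Omega(\la,\ka)$. Since $\pi_j(Z)\supseteq D_j$, Lemma \ref{l:lift} shows that the continuous homomorphism $\pi_j:G\to H_j$ is open and onto.
\end{proof}

\begin{thm}\label{t:group}
Let $(\la,\ka)$ be tame. Each of the following conditions implies that $\Omega(\la,\ka)$ has a co-universal member.
\ben
\item $\Omega\subseteq\SIN$.
\item $2^\la\le\ka$.
\item $\la=\ka$.
\item $\la=\om$ and $C(\ka)$ holds.
\een
\end{thm}

\begin{proof}
For $H\in\Omega(\la,\ka)$ fix a sequentially dense set $D$ with $|D|\le\ka$. In each case we give $S$ and $M$, independent of $H$, as in Lemma \ref{l:moduli}.

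(1) Take $S=S(\la)$ and $M=\{\mathrm{id}\}$.

(2) Take $S=S(\la)$ and $M=S^S$.

(3) Let $\Gamma$ be the free group of rank $\ka$ and $S=S(\Gamma\times\ka)$. For $\gamma\in\Gamma$ put
$$m_\gamma(a,n)=(\gamma a\cup\gamma^{-1}a,\ n),$$
where $\Gamma$ acts on the first factor of $\Gamma\times\ka$ by left translations. Let $M=\{m_\gamma\}_{\gamma\in\Gamma}$. Choose a homomorphism $\theta:\Gamma\to H$ whose image contains $D$, and neighborhoods $W_{\beta,n}$ $(\beta<\ka)$ as in \eqref{e:base}. Apply \eqref{e:base} to the sets $W_{(\gamma,\beta),n}=\theta(\gamma)W_{\beta,n}\theta(\gamma)^{-1}$. The resulting $S$-base satisfies $\theta(\gamma)V_{(a,n)}\theta(\gamma)^{-1}=V_{(\gamma a,n)}$. So $m_\gamma$ is a modulus of $\theta(\gamma)$.

(4) Take $S=\om$ with $n'=n+1$, and let $M=F$ witness $C(\ka)$. Choose an $\om$-base $(W_n)$ of $H$ and a modulus $h_d$ for each $d\in D$. There are a strictly increasing $c$ and functions $f_d\in F$ with $h_d\circ c\le c\circ f_d$. Then $V_n=W_{c(n)}$ is again an $\om$-base. With respect to it $f_d$ is a modulus of $d$, because $V_{f_d(n)}\subseteq W_{h_d(c(n))}$.
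\end{proof}

The cases (1) with $\la=\om$ and (3) with $\ka=\om$ contain all the existence results of Remark \ref{r:known}.

\section{Free Boolean groups and nonexistence}

Call a family $\Sigma$ of subsets of $\ka$ a \emph{$(\la,\ka)$-cover} if $\bigcup\Sigma=\ka$, $|\Sigma|\le\la$, $2^{|\sigma|}\le\ka$ for all $\sigma\in\Sigma$, and the union of any countably many members of $\Sigma$ is contained in a member of $\Sigma$.

\begin{example}\label{ex:cover}
\ben
\item If $\la=\ka=\ka^\om$, the countable subsets of $\ka$ form a $(\la,\ka)$-cover.
\item If $2^{<\ka}=\ka$ and $\om<\cf\ka\le\la$, any cofinal set of ordinals in $\ka$ of size $\cf\ka$ is a $(\la,\ka)$-cover.
\een
\end{example}

Fix such a cover $\Sigma$. The equivalence relations $y|_\sigma=y'|_\sigma$ $(\sigma\in\Sigma)$ form a base of a complete uniformity on $\{0,1\}^\ka$. Each of them has at most $\ka$ classes. So every nonempty closed $Y\subseteq\{0,1\}^\ka$ belongs to $\UNA(\la,\ka)$.

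Let $B(Y)$ be the group of finite subsets of $Y$ under symmetric difference, and let $Y_\sigma=\{y|_\sigma:y\in Y\}$. Restriction induces homomorphisms $\rho_\sigma:B(Y)\to B(Y_\sigma)$. We take their kernels as a local base at zero. This is the free Boolean non-archimedean group of $Y$, as described in \cite[Theorem 4.14]{MS}. The map $y\mapsto\{y\}$ is continuous.

\begin{lemma}\label{l:bool}
If $Y$ is closed, then $B(Y)\in\mathbf{BoolNA}(\la,\ka)$.
\end{lemma}

\begin{proof}
Finitely many points of $Y$ are separated on some $\sigma$, so $B(Y)$ is Hausdorff. There are at most $\la$ basic subgroups, each of index $\le\ka$. It remains to check completeness.

A Cauchy filter determines compatible elements $u_\sigma\in B(Y_\sigma)$. If $\sigma\subseteq\tau$, then every element of $u_\sigma$ is the restriction of an element of $u_\tau$, so $|u_\sigma|\le|u_\tau|$. As $\Sigma$ is countably directed, these numbers attain a maximum at some $\sigma_0$. For $\tau\supseteq\sigma\supseteq\sigma_0$ restriction then maps $u_\tau$ bijectively onto $u_\sigma$. Hence each $t\in u_{\sigma_0}$ has a unique extension $y_t\in\{0,1\}^\ka$ with $y_t|_\sigma\in u_\sigma$ for all $\sigma\supseteq\sigma_0$. Since $Y$ is closed, $y_t\in Y$. The filter converges to $\{y_t:t\in u_{\sigma_0}\}$.
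\end{proof}

\begin{thm}\label{t:diag}
Suppose that a $(\la,\ka)$-cover exists, and let $X$ be any topological space of weight $\le\ka$. Then there is a nonempty closed $Y\subseteq\{0,1\}^\ka$ such that no continuous $f:X\to B(Y)$ has all singletons in its range. In particular, neither $Y$ nor $B(Y)$ is a continuous image of $X$.
\end{thm}

\begin{proof}
Fix a base $\mathcal B$ of $X$ with $|\mathcal B|\le\ka$. Enumerate as $(O_\xi,p_\xi)_{\xi<\ka}$ all pairs $(O,p)$, where $O\in\mathcal B$ and $p$ is a finite partial function from $\ka$ to $\{0,1\}$.

Call a countable partial function $t$ from $\ka$ to $\{0,1\}$ \emph{forbidden} if there is $x\in X$ with the following property: for every finite $p\subseteq t$ some $\xi\in\dom t$ satisfies
$$t(\xi)=1,\qquad p_\xi=p,\qquad x\in O_\xi.$$
Let $Y$ be the set of those $y\in\{0,1\}^\ka$ which extend no forbidden function. The zero function is in $Y$. Every countable subset of $\ka$ lies in a member of $\Sigma$, so $Y$ is closed.

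For $u\in B(Y)$ and finite $p$, let $\langle u,p\rangle\in\{0,1\}$ be the parity of the number of elements of $u$ which extend $p$. This is a locally constant function of $u$. Given a continuous $f:X\to B(Y)$, define $y\in\{0,1\}^\ka$ by
$$y(\xi)=1\iff\langle f(x),p_\xi\rangle=1\text{ for all }x\in O_\xi.$$

\medskip\noindent\textbf{Claim 1:} $y\in Y$.

Suppose that $t\subseteq y$ is forbidden, with witness $x$. Then $\langle f(x),p\rangle=1$ for every finite $p\subseteq t$. But no element of the finite set $f(x)\subseteq Y$ extends $t$. For each of these elements choose a point of $\dom t$ where it differs from $t$, and let $p$ be the restriction of $t$ to the chosen points. Then $\langle f(x),p\rangle=0$, a contradiction.

\medskip\noindent\textbf{Claim 2:} $\{y\}\notin f(X)$.

Suppose that $f(x)=\{y\}$. For each finite $a\subseteq\ka$ we have $\langle f(x),y|_a\rangle=1$. By continuity there is $\xi(a)<\ka$ such that
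$$x\in O_{\xi(a)},\qquad p_{\xi(a)}=y|_a,\qquad y(\xi(a))=1.$$
Choose a countable $N\subseteq\ka$ with $\xi(a)\in N$ for all finite $a\subseteq N$. Then $y|_N$ is forbidden, contrary to Claim 1.
\end{proof}

We can now prove the main result.

\begin{thm}\label{t:main}
Let $\om\le\la\le\ka$, and let $\mathcal K$ be $\UNA(\la,\ka)$ or any of the seven classes $\Omega(\la,\ka)$.
\ben
\item If $\ka^\la=\ka$, or if $\ka$ is a strong limit cardinal of cofinality $\om$, then $\mathcal K$ has a co-universal member.
\item If $\la=\ka=\ka^\om$, or if $2^{<\ka}=\ka$ and $\om<\cf\ka\le\la$, then $\mathcal K$ has no co-universal member. In fact, no topological space of weight $\le\ka$ maps continuously onto all members of $\mathcal K$.
\item If $2^{<\ka}=\ka$, then $\mathcal K$ has a co-universal member if and only if $\cf\ka=\om$ or $\cf\ka>\la$.
\een
\end{thm}

\begin{proof}
(1) The pair $(\la,\ka)$ is tame, and either $2^\la\le\ka$ or $\la=\ka$. Apply Theorems \ref{t:space} and \ref{t:group}.

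(2) Each of the seven classes contains $\mathbf{BoolNA}$. Combine Example \ref{ex:cover}, Lemma \ref{l:bool} and Theorem \ref{t:diag}.

(3) If $\cf\ka>\la$, every map $\la\to\ka$ is bounded, so $\ka^\la\le\ka\cdot2^{<\ka}=\ka$. If $\cf\ka=\om$, then $2^\mu\ne\ka$ for all $\mu<\ka$ by K\"onig's theorem, so $\ka$ is a strong limit. In both cases (1) applies. The remaining case is covered by (2).
\end{proof}

\begin{corol}
Question 6.5 of \cite{MS} has, in ZFC, a negative answer for $\ka=\cc$ and a positive answer for $\ka=\beth_\om$. Under GCH the answer is positive exactly when $\cf\ka=\om$.
\end{corol}

Taking $\ka=\cc$ we also see that metrizability cannot be dropped from items (1) and (4) of Remark \ref{r:known}. For $\la=\ka$, Theorem \ref{t:main} leaves the following case open. It does not occur under GCH.

\begin{quest}\label{q:open}
Let $\ka^\om>\ka$, where $\ka$ is not a strong limit cardinal of cofinality $\om$ (for example, $\ka=\om_1<\cc$). Can $\UNA(\ka,\ka)$ have a co-universal member?
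\end{quest}

\section{Metrizable groups}

\begin{thm}\label{t:metr}
For an infinite cardinal $\ka$ the following are equivalent.
\ben
\item $\TGr(\om,\ka)$ has a co-universal member.
\item $\NA(\om,\ka)$ has a co-universal member.
\item Some metrizable group $G$ of weight $\le\ka$ has every member of $\NA(\om,\ka)$ as a topological quotient.
\item $C(\ka)$ holds.
\een
\end{thm}

\begin{proof}
By Theorem \ref{t:group}.4, (4) implies (1) and (2). Each of these implies (3). We prove (3) $\Rightarrow$ (4).

Fix a decreasing local base $(U_n)$ of $G$ and a dense set $D\subseteq G$ with $|D|\le\ka$. For $d\in D$ choose $f_d\in\om^\om$ with
$$f_d(n)>n,\qquad d^{-1}U_{f_d(n)}d\subseteq U_n.$$
Let $b_{d,i}(n)=f_d^{\,n}(i)$, the $n$-th iterate of $f_d$ at $i$. We show that
$$F=\{f_d\circ b_{d',i}:\ d,d'\in D,\ i\in\om\}$$
witnesses $C(\ka)$. Let $E\subseteq\om^\om$ with $|E|\le\ka$. We may assume that $\mathrm{id}\in E$.

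Let $K$ be the group, under symmetric difference, of all $k\subseteq\mathbb Q$ such that $k\cap(-\infty,m)$ is finite for every $m\in\om$. Take the subgroups $\{k\in K:k\subseteq[m,\infty)\}$ as a local base. Then $K$ is an inverse limit of a sequence of countable discrete groups. Order automorphisms of $\mathbb Q$ act on $K$ as topological automorphisms.

For $h\in E$ choose a piecewise linear order automorphism $\gamma_h$ of $\mathbb Q$ with $\gamma_h(m-1)\ge h(m)$ for all $m\ge1$. Let $\Gamma$ be the discrete group generated by all $\gamma_h$, and let $H=K\rtimes\Gamma$. The complete group $K$ is open in $H$ and has index $\le\ka$. Hence $H\in\NA(\om,\ka)$.

Let $\pi:G\to H$ be an open continuous surjective homomorphism. The sets $V_n=\pi(U_n)$ form a decreasing local base of $H$. Define
$$c(n)=\min\{m\in\om:\ \{q\}\in V_n\text{ for all rational }q\ge m\}.$$
The function $c$ is nondecreasing. Since $\{0\}\notin V_n$ for large $n$, there is $i$ such that $c(n)\ge1$ for all $n\ge i$.

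Let $h\in E$. The coset $K\gamma_h$ is open, so it contains $\pi(d)$ for some $d=d(h)\in D$. As $K$ is abelian, $\pi(d)^{-1}\{q\}\pi(d)=\{\gamma_h^{-1}(q)\}$. Since $\pi(d)^{-1}V_{f_d(n)}\pi(d)\subseteq V_n$, it follows that $\{q\}\in V_n$ for all $q\ge\gamma_h^{-1}(c(f_d(n)))$. For $n\ge i$ the minimality of $c(n)$ gives $c(n)-1<\gamma_h^{-1}(c(f_d(n)))$. Hence
\begin{equation}\label{e:key}
h(c(n))\le\gamma_h(c(n)-1)<c(f_{d(h)}(n))\qquad(n\ge i).
\end{equation}

Put $b=b_{d(\mathrm{id}),i}$ and $c^*=c\circ b$. Note that $b(n)\ge\max\{n,i\}$. By \eqref{e:key} for $h=\mathrm{id}$, the function $c^*$ is strictly increasing. For $h\in E$ let $f=f_{d(h)}\circ b\in F$. Then \eqref{e:key} yields
$$h(c^*(n))<c(f(n))\le c(b(f(n)))=c^*(f(n))$$
for all $n$, as required.
\end{proof}

\begin{thm}\label{t:C}
\ben
\item $C(\ka)$ holds if $\ka<\bb$ or $\ka\ge\dd$.
\item After adding $\mu$ Cohen reals, $C(\ka)$ fails whenever $\om_1\le\ka<\mu$.
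\item Both $C(\om_1)$ and its negation are consistent, relative to ZFC, with $\bb=\om_1$ and $\dd=\cc=\om_2$.
\een
\end{thm}

\begin{proof}
(1) If $\ka\ge\dd$, let $F$ be cofinal in the pointwise order and take $c=\mathrm{id}$.

If $\ka<\bb$, let $F$ consist of the maps $n\mapsto n+k$. Given $E$, choose a $\le^*$-bound $g$ of $E$ with $g(n)>n$ for all $n$, and put $c(n)=g^n(0)$. For $h\in E$ we have $h(c(n))\le c(n+1)$ for all but finitely many $n$. So, for a large enough $k$, we have $h(c(n))\le c(n+k)$ for all $n$.

(2) Regard the Cohen reals as elements of $\om^\om$. Let $|F|\le\ka$. All members of $F$ lie in the extension by the Cohen reals indexed by some $I\subseteq\mu$ with $|I|\le\ka$. Let $E$ consist of $\om_1$ Cohen reals with indices outside $I$. Any strictly increasing $c$ depends on countably many indices. So some $h\in E$ is Cohen generic over a model containing $c$ and all $f\in F$. By genericity, for each $f\in F$ there is $n$ with $h(c(n))>c(f(n))$.

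(3) Adding $\om_2$ Cohen reals to a model of GCH gives $\bb=\om_1$ and $\dd=\cc=\om_2$ (see \cite{Blass}). There $C(\om_1)$ fails by (2). A model in which it holds is constructed in the Appendix.
\end{proof}

\begin{corol}
For every $\ka\ge\cc$ there is a surjectively universal complete metrizable group of weight $\le\ka$, and likewise for non-archimedean groups. For $\ka=\om_1$ both statements are independent of ZFC.
\end{corol}

\section{Appendix}

We construct a model of $C(\om_1)$ with $\bb=\om_1$ and $\dd=\cc=\om_2$. Start with a model of CH. Choose infinite sets $T_\alpha\subseteq\om$ $(\alpha<\om_1)$ such that $T_\beta\setminus T_\alpha$ is finite for $\alpha<\beta$, and such that the functions
$$\nu_\alpha(n)=\min\{k\in T_\alpha:k\ge n\}$$
form an unbounded family. To do this, at stage $\alpha$ thin out a pseudo-intersection of the earlier sets so that $\nu_\alpha$ is not dominated by the $\alpha$-th element of $\om^\om$. Note that $\nu_\alpha\le^*\nu_\beta$ for $\alpha<\beta$.

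\begin{lemma}\label{l:step}
Assume that CH holds and $(\nu_\alpha)$ is unbounded. There is a $\sigma$-centered poset $Q$ of size $\om_1$ which keeps $(\nu_\alpha)$ unbounded and adds a strictly increasing $c\in\om^\om$ with the following property. For every $h\in\om^\om$ from the ground model there is $\alpha$ such that $h(c(k))\le c(k+1)$ for all but finitely many $k\in T_\alpha$.
\end{lemma}

\begin{proof}
Enumerate $\om^\om$ as $(h_\xi)_{\xi<\om_1}$ and the hereditarily countable sets as $(r_\xi)_{\xi<\om_1}$. Recursively choose countable $N_\xi\prec H(\om_2)$ and sets $R_\xi=T_{\alpha_\xi}$ as follows. The model $N_\xi$ contains $h_\xi$, $r_\xi$ and the sequence $(N_\eta,h_\eta,R_\eta)_{\eta<\xi}$. The set $R_\xi$ satisfies
\begin{equation}\label{e:gap}
\forall\varphi\in N_\xi\cap\om^\om\quad R_\xi\cap[n,\varphi(n)]=\emptyset\ \text{ for infinitely many }n.
\end{equation}
This is possible because one function dominates $N_\xi\cap\om^\om$ and $(\nu_\alpha)$ is unbounded. The models $N_\xi$ increase.

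A condition in $Q$ is a pair $(s,a)$, where $s$ is a finite strictly increasing sequence of natural numbers and $a\subseteq\om_1$ is finite. Put $(t,b)\le(s,a)$ if $t\supseteq s$, $b\supseteq a$ and
$$h_\eta(t(k))\le t(k+1)\quad\text{whenever }\eta\in a,\ k\in R_\eta,\ |s|\le k+1<|t|.$$
Conditions with the same $s$ are compatible, so $Q$ is $\sigma$-centered. Any condition can be lengthened, and any ordinal can be added to $a$. So the union $c$ of the generic sequences has the stated property.

Let $Q_\xi=\{(s,a)\in Q:a\subseteq\xi\}$. Then $Q_\xi\in N_\xi$. Two members of $Q_\xi$ which are compatible in $Q$ are compatible in $Q_\xi$.

\medskip\noindent\textbf{Claim 1:} Let $(D_n,v_n)_{n\in\om}\in N_\xi$, where $D_n$ is dense in $Q_\xi$ and $v_n:D_n\to\om$. Let $q\in Q_{\xi+1}$. Then for infinitely many $n$ the condition $q$ is compatible in $Q_{\xi+1}$ with some $d\in D_n$ such that $v_n(d)<\nu_{\alpha_\xi}(n)$.

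We may assume that $q=(s,a\cup\{\xi\})$ with $a\subseteq\xi$. Work in $N_\xi$. For $n\ge|s|$ extend $s$ to a strictly increasing $s_n$ of length $n+1$ such that $h_\eta(s_n(k))\le s_n(k+1)$ for all $\eta\in a\cup\{\xi\}$ and all $k$ with $|s|\le k+1\le n$. This does not refer to $R_\xi$. Choose $d_n=(t_n,a_n)\in D_n$ below $(s_n,a)$, and let $\varphi(n)=\max\{|t_n|,v_n(d_n)\}$.

By \eqref{e:gap}, for infinitely many $n$ the set $R_\xi$ misses $[n,\varphi(n)]$. For such $n$ the condition $(t_n,a_n\cup\{\xi\})$ extends both $d_n$ and $q$. Moreover, $v_n(d_n)\le\varphi(n)<\nu_{\alpha_\xi}(n)$.

\medskip\noindent\textbf{Claim 2:} If $D\in N_\delta$ is dense in $Q_\delta$, then $D$ is predense in $Q$.

For $\xi\ge\delta$ let $D^\xi\in N_\xi$ be the set of conditions in $Q_\xi$ lying below a member of $D$. By induction, $D^\xi$ is dense in $Q_\xi$. At successor steps apply Claim 1 with $D_n=D^\xi$ and $v_n=0$. At limit steps every condition belongs to an earlier $Q_\eta$.

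\medskip
Now let $\dot g$ be a name for an element of $\om^\om$. Choose maximal antichains $A_n$ deciding $\dot g(n)$. These antichains and the decided values form a hereditarily countable object. So this object belongs to some $N_\delta$, where $A_n\subseteq Q_\delta$ for all $n$. Let $D_n$ be the set of conditions in $Q_\delta$ below a member of $A_n$, and let $v_n(d)$ be the value which $d$ forces. Then $D_n$ is dense in $Q_\delta$.

Fix $m$. Consider the conditions in $Q_{\delta+1}$ which, for some $n\ge m$, extend a $d\in D_n$ with $v_n(d)<\nu_{\alpha_\delta}(n)$. They form a set in $N_{\delta+1}$, which is dense in $Q_{\delta+1}$ by Claim 1. By Claim 2 it is predense in $Q$. As $m$ is arbitrary, $Q$ forces $\nu_{\alpha_\delta}\not\le^*\dot g$.
\end{proof}

Iterate the posets of Lemma \ref{l:step} with finite supports for $\om_2$ steps. The iteration $(\mathbb P_\gamma)_{\gamma\le\om_2}$ is ccc, CH holds at all stages before the last, and finally $\cc=\om_2$. Write $G_\gamma$ for the generic filter on $\mathbb P_\gamma$.

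The family $(\nu_\alpha)$ stays unbounded at limit stages $\delta$. This is a theorem of Judah and Shelah \cite{JS}, and we recall the argument. If $\cf\delta>\om$, every real appears at an earlier stage. Let $\cf\delta=\om$, and suppose that a function $g\in V[G_\delta]$ with name $\dot g$ dominates all $\nu_\alpha$. Then there are $\gamma<\delta$ and $m$ such that the set
$$A=\{\alpha:\ \exists p\in G_\gamma\ \ p\Vdash_{\mathbb P_\delta}\forall n\ge m\ \ \nu_\alpha(n)\le\dot g(n)\}$$
is uncountable. This set belongs to $V[G_\gamma]$. So does the function $n\mapsto\sup_{\alpha\in A}\nu_\alpha(n)$, which is finite for $n\ge m$ and dominates the whole family. This contradicts the induction hypothesis.

Thus $\bb=\om_1$ in the final model. Any $\om_1$ reals lie in an intermediate model, and Cohen reals are added at later limit stages. So $\dd=\om_2$.

Finally, let $F$ consist of the functions $n\mapsto\nu_\alpha(n+i)+1$, where $\alpha<\om_1$ and $i\in\om$. Let $E\subseteq\om^\om$ with $|E|\le\om_1$. Passing to majorants, assume that the members of $E$ are nondecreasing. They lie in an intermediate model. Let $c$ be the function added at the next step. For $h\in E$ there are $\alpha$ and $i$ such that $h(c(k))\le c(k+1)$ for all $k\in T_\alpha$ with $k\ge i$. Given $n$, put $k=\nu_\alpha(n+i)$. Then
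$$h(c(n))\le h(c(k))\le c(k+1)=c(\nu_\alpha(n+i)+1).$$
So $F$ witnesses $C(\om_1)$. This completes the proof of Theorem \ref{t:C}.

\begin{thebibliography}{10}

\bibitem{Blass} A. Blass, \emph{Combinatorial cardinal characteristics of the continuum}, in: Handbook of Set Theory, Springer, 2010, 395--489.

\bibitem{Ding} L. Ding, \emph{On surjectively universal Polish groups}, Adv. Math. \textbf{231} (2012), 2557--2572.

\bibitem{Ellis} R. Ellis, \emph{Extending uniformly continuous pseudo-ultrametrics and uniform retracts}, Proc. Amer. Math. Soc. \textbf{30} (1971), 599--602.

\bibitem{Gao} S. Gao, \emph{Graev ultrametrics and surjectively universal non-Archimedean Polish groups}, Topology Appl. \textbf{160} (2013), 862--870.

\bibitem{GX} S. Gao and M. Xuan, \emph{On non-Archimedean Polish groups with two-sided invariant metrics}, Topology Appl. \textbf{161} (2014), 343--353.

\bibitem{JS} H. Judah and S. Shelah, \emph{The Kunen--Miller chart (Lebesgue measure, the Baire property, Laver reals and preservation theorems for forcing)}, J. Symbolic Logic \textbf{55} (1990), 909--927.

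\bibitem{LS} P. L\"ucke and P. Schlicht, \emph{Continuous images of closed sets in generalized Baire spaces}, Israel J. Math. \textbf{209} (2015), 421--461; arXiv:2302.01006.

\bibitem{MS} M. Megrelishvili and M. Shlossberg, \emph{Free non-archimedean topological groups}, Comment. Math. Univ. Carolin. \textbf{54} (2013), 273--312. Numbering follows arXiv:1304.5254.

\bibitem{PU} V.G. Pestov and V.V. Uspenskij, \emph{Projectively universal countable metrizable groups}, Proc. Amer. Math. Soc. \textbf{144} (2016), 4527--4532; arXiv:1409.4108.

\bibitem{SPW} D. Shakhmatov, J. Pelant and S. Watson, \emph{A universal complete metric abelian group of a given weight}, Bolyai Soc. Math. Stud. \textbf{4} (1995), 431--439.

\end{thebibliography}

\end{document}
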